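\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Find}{\textsc{Find1}}
\newcommand{\hM}{\mathsf{M}}
\newcommand{\hV}{\mathsf{V}}
\newcommand{\hU}{\mathsf{U}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\title{A Sublinear Pseudo-Deterministic Algorithm for Finding a 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

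\begin{abstract}
Given query access to an $n$-bit string in which at least half of the bits are $1$, the problem \Find{} asks for the position of a $1$. Goldwasser, Impagliazzo, Pitassi and Santhanam showed that this problem is complete for pseudo-deterministic search with verifiable solutions. They proved that it needs $\Omega(\sqrt n)$ pseudo-deterministic queries and left open whether it needs $\Omega(n)$. We show that it does not: $O(n/\log n)$ queries suffice. Hence every search problem that can be solved and verified with $O(1)$ queries has a sublinear pseudo-deterministic algorithm. We also give a rule for choosing a $1$ whose certificates have size $O(n^{3/4}\log n)$.
\end{abstract}

\section{Introduction}

One of the simplest uses of randomness is to find a good object when good objects are plentiful. In the query model this is the problem \Find: given $x\in\{0,1\}^n$ with at least $n/2$ ones, output an index $i$ with $x_i=1$. Sampling solves it with $O(1)$ queries, while a deterministic algorithm needs about $n/2$.

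The sampling algorithm almost never gives the same answer twice. An algorithm is \emph{pseudo-deterministic} \cite{GG11} if on each input it returns one fixed answer with high probability. For approximate counting, this requirement removes the whole advantage of randomness. A pseudo-deterministic streaming counter needs $\Omega(\log N)$ bits \cite{GGS23}, and a pseudo-deterministic estimate of the number of ones in $x$ needs $\Omega(n)$ queries \cite{GGR13}. Up to constants, these are the deterministic bounds.

Is the same true of finding a $1$? Goldwasser, Impagliazzo, Pitassi and Santhanam \cite{GIPS21} proved a lower bound of $\Omega(\sqrt n)$ queries, and left open whether it can be raised to $\Omega(n)$. To our knowledge, no $o(n)$ upper bound was known. We show that the linear lower bound is false.

\begin{theorem}[Informal]
There is a pseudo-deterministic algorithm for \Find{} which makes $O(n/\log n)$ queries.
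\end{theorem}

\paragraph{Motivation for Studying \Find.}
Suppose a randomized algorithm solves a search problem whose solutions can be checked. Its random strings can then be labeled good or bad, most of them are good, and a canonical good string gives a canonical solution. For this reason \Find{} is complete for such problems \cite{GIPS21}. An upper bound for it is therefore a general method for making randomized search reproducible. In particular, our result shows that no problem which is solvable and checkable with $O(1)$ queries requires linearly many pseudo-deterministic queries.

\subsection{Related Work}

\paragraph{Prior Work on Pseudo-Deterministic Query Algorithms.}
The subject was begun by Goldreich, Goldwasser and Ron \cite{GGR13}. Besides \Find, the paper \cite{GIPS21} proves $\Omega(\sqrt n)$ lower bounds for finding a falsified clause in a random CNF. It also studies a related coloring problem, in which each vertex of the hypercube is colored by one of its $1$-coordinates and one asks how sensitive the coloring must be at some dense vertex. Chattopadhyay, Dahiya and Mahajan \cite{CDM23} gave a simpler proof of the separation between randomized and pseudo-deterministic search. For quantum pseudo-deterministic algorithms, the complexity of \Find{} is $\Theta(\sqrt n)$ \cite{GIPS21,AGL26}.

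Pseudo-deterministic lower bounds are also known in streaming \cite{GGMW20,BKKS23,GGS23} and in communication complexity \cite{GHR26,Wat26}.

\paragraph{Prior Work on the Tools We Use.}
Evaluating the branches of a formula in random order is due to Snir \cite{Sni85} and to Saks and Wigderson \cite{SW86}. Our samplers are the pairwise independent ones of Chor and Goldreich \cite{CG89}. Section~\ref{sec:cert} certifies approximate counts by random DNFs, in the spirit of \cite{Ajt83,GS86}. The reduction behind Corollary~\ref{cor:search} is that of \cite{GIPS21}, and rests on Newman's argument \cite{New91}.

\subsection{Main Results}

We write $[n]=\{1,\dots,n\}$, and $|x|$ for the number of ones in $x$.

\begin{definition}
Consider a search problem with a set $X\subseteq\{0,1\}^n$ of allowed inputs. A randomized query algorithm $\cA$ solves it \emph{pseudo-deterministically} if there is a function $F$ on $X$ such that, for all $x\in X$, the value $F(x)$ is a solution for $x$ and $\bbP[\cA(x)=F(x)]\geq 2/3$. The cost of $\cA$ is its worst-case number of queries.
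\end{definition}

Our algorithm needs much less than the usual promise $|x|\geq n/2$.

\begin{theorem}\label{thm:main}
There is a pseudo-deterministic algorithm which makes $O(n/\log n)$ queries and finds a $1$ in any $x\in\{0,1\}^n$ with $|x|\geq n^{0.99}$.
\end{theorem}

\begin{corollary}\label{cor:search}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose a search problem on $n$-bit inputs has a randomized algorithm with $a$ queries and success probability $2/3$, and any proposed solution can be checked deterministically with $c$ queries. Then it has a pseudo-deterministic algorithm with $O((a+c)\,n/\log n)$ queries.
\item Fix integers $k\geq3$ and $C\geq 2^{k+3}$, and draw a random $k$-CNF with $n$ variables and $Cn$ clauses. With probability $1-o(1)$, finding a clause falsified by a given assignment takes $\Omega(n)$ deterministic queries but only $O(n/\log n)$ pseudo-deterministic queries.
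\end{enumerate}
\end{corollary}

If we only ask that the canonical answer be easy to certify, the saving becomes polynomial. A \emph{certificate} for a function $G$ at $x$ is a set $Q\subseteq[n]$ such that $G(x')=G(x)$ for every $x'$ that agrees with $x$ on $Q$.

\begin{theorem}\label{thm:cert}
There is a function $G:\{0,1\}^n\setminus\{0^n\}\to[n]$ with $x_{G(x)}=1$ for all $x$, which has a certificate of size $O(n^{3/4}\log n)$ at every $x$ with $|x|\geq 2n^{3/4}$.
\end{theorem}

\begin{remark}
A certificate at $x$ meets every set of coordinates whose flip changes $G(x)$. So $G$ is a coloring of the hypercube whose sensitivity and block sensitivity are $O(n^{3/4}\log n)$ at all dense vertices. Hence no lower bound on the sensitivity, block sensitivity or certificate complexity of the canonical function can exceed $O(n^{3/4}\log n)$.

We do not determine the exact pseudo-deterministic complexity of \Find. It lies between $\Omega(\sqrt n)$ and $O(n/\log n)$, and we do not know whether it is $n^{1-o(1)}$.
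\end{remark}

\subsection{Formulation by Words and Hints}

We will cut $x$ into $R$ blocks and summarize each block by one letter. The letter is $0$ if the block is all zero, and is a sign $+$ or $-$ otherwise. Letters depend only on $x$ and are expensive to compute. By sampling, the algorithm also obtains cheap partial information about the letters, which may differ from run to run.

\begin{definition}\label{def:hint}
A word $v\in\{0,+,-\}^R$ is \emph{admissible} if it has a nonzero letter and its first nonzero letter is $+$. A \emph{hint} for $v$ is a string $h\in\{\hM,\hV,\hU\}^R$ such that for all $r\in[R]$:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} if $h_r=\hM$, then $v_r\in\{0,-\}$;
\item\label{H2} if $h_r=\hV$, then $v_r\neq0$;
\item\label{H3} if $h_r=\hU$, then $r<R$, $h_{r+1}\neq\hM$ and $v_{r+1}\neq-$.
\end{enumerate}
\end{definition}

The symbols stand for ``minus or zero'', ``visibly nonzero'' and ``unresolved''. The following lemma says that any hint lets us find one and the same letter while reading only a small part of the word.

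\begin{lemma}\label{lem:select}
Let $D\geq0$ be an integer and $R=(D+2)2^{D-1}$. There is a function $\sel$ from admissible words of length $R$ to $[R]$, with $v_{\sel(v)}=+$ for all $v$, and a randomized algorithm with the following property. Given query access to an admissible $v$ and any hint for $v$, it always outputs $\sel(v)$, and it reads at most $10R/(D+2)$ letters in expectation.
\end{lemma}

\section{Technical Overview}

\subsection{Illustrative Examples}

We first look at two partial attempts. Each supplies one ingredient of the algorithm.

\paragraph{Example 1: The End of the Last Long Gap.}
Returning the first $1$ is expensive because a long initial run of zeros must be read in full. Consider a different rule. Call a $1$ a \emph{candidate} if there is no other $1$ among the $w$ positions before it, and return the last candidate. There is always a candidate, namely the first $1$. A long run of zeros in the middle of the string is now harmless. The $1$ that ends the run is a candidate, so only the last $w$ zeros of the run matter.

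This rule has two defects. First, if $x$ ends in a long run of zeros, then a $1$ almost anywhere in that run would change the answer, so the run must be read. Second, suppose a long stretch of $x$ has one $1$ hidden in about every $w$ positions. These ones form a short proof that the stretch has no candidate, but finding them takes linear time.

\paragraph{Example 2: A Position as a Random Seed.}
Suppose $x$ has a dense block early on and ends in a long run of zeros. Give every position a fixed \emph{seed} for a sampling procedure that searches the earlier part of $x$ for a dense block. Disqualify a position if its own seed finds one. This rule is deterministic, and it never disqualifies the first $1$.

For every such $x$, nearly all seeds find a dense block. The few that fail can be identified by sampling. So the algorithm reads only the positions in the final run whose seeds fail. A $1$ anywhere else in the run would be disqualified, and there is no need to look for it. This repairs the first defect, but it creates a new one. If the densest earlier block is right at the threshold for ``dense'', a constant fraction of the seeds may go each way.

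\subsection{Proof Outline}

\paragraph{Signs from Seeds.}
A nonzero block $r$ receives its sign from the seed of its first $1$. The seed points to an earlier block which is usually close to the densest one. The sign is $-$ if the exact density of that block is at least a threshold $\theta_r$, and $+$ otherwise. The test has one-sided error: if no earlier block reaches the threshold, then \emph{every} seed gives $+$.

\paragraph{Computing a Hint.}
We let $\theta_r$ increase with $r$, in steps much larger than the sampling error. This deals with the borderline case of Example 2. Suppose block $r$ looks empty and the earlier blocks are not clearly above $\theta_r$. Then all blocks up to $r$ are strictly below $\theta_{r+1}$, so the next letter cannot be $-$. This is property \ref{H3}. It implies that every unresolved block is followed by zeros and then a $+$, which the algorithm can infer without reading anything.

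\paragraph{Selecting a Block.}
It remains to repair the second defect of Example 1. We split an interval of letters into a left part $A$, a short gap $J$ and a right part $B$, and recurse on $A$ and $B$. A $+$ inside $B$ counts only when $J$ is all zero.

The expensive case is when neither $A$ nor $B$ has a $+$ that counts. If the hint shows that $J$ is nonzero, we skip $B$. If the hint rules out a $+$ in $J$, we examine $B$ first and never need to read $J$. We read both $J$ and $B$ only when $B$ succeeds, and successes are cheaper than failures when branches are tried in random order. As a result the cost satisfies $C_{j+1}=2C_j$, while the length satisfies $L_{j+1}=2L_j+2^j$. The ratio of the two is the logarithmic saving.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We assume throughout that $n$ is large and $|x|\geq n^{0.99}$. Let $D$ be the largest integer for which $R=(D+2)2^{D-1}$ is at most $n^{1/25}$. Then $R\geq n^{1/25}/3$ and $D=\Theta(\log n)$. Put
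\[
\delta=R^{-3},\qquad \theta_r=r/R^2\quad(1\leq r\leq R+1),
\]
so that $\theta_{r+1}-\theta_r=R\delta>12\delta$. Let $q$ be the power of two with $R^8\leq q<2R^8$, and set $m=\lfloor n/(Rq^2)\rfloor$ and $b=q^2m$.

We cut the first $Rb$ positions of $x$ into $R$ blocks of size $b$, and ignore the remaining positions. There are fewer than $Rq^2<4n^{0.68}$ of these. Let $d_s$ be the fraction of ones in block $s$, and define
\[
\lambda_1=0,\qquad \lambda_r=\max_{s<r}d_s\quad(2\leq r\leq R+1).
\]
The blocks contain at least $n^{0.99}-4n^{0.68}\geq 2n/R$ ones in total. Hence
\begin{equation}\label{eq:dense}
\lambda_{R+1}\geq 2/R>\theta_{R+1}.
\end{equation}

\subsection{Signs from Seeds}

Identify the positions of each block with $\bbF_q\times\bbF_q\times[m]$. A \emph{seed} is a pair $g=(\alpha,\beta)\in\bbF_q^2$, and the position $(\alpha,\beta,i)$ of any block is said to have seed $(\alpha,\beta)$. Each seed also defines a set of $b/q$ positions in each block,
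\[
\Gamma_g=\{(t,\alpha t+\beta,i)~:~t\in\bbF_q,\ i\in[m]\}.
\]
Let $\nu_s(g)$ be the fraction of ones on $\Gamma_g$ in block $s$. We call $g$ \emph{$\varepsilon$-accurate} if $|\nu_s(g)-d_s|\leq\varepsilon$ for all $s\in[R]$.

\begin{lemma}\label{lem:sampler}
For every $x$, at most $q^2/(4R)$ seeds fail to be $\delta$-accurate.
\end{lemma}

\begin{proof}
Fix a block $s$, and let $y(t,z)\in[0,1]$ be the average of its bits at the positions $(t,z,i)$, $i\in[m]$. Then
\[
\nu_s(\alpha,\beta)=\frac1q\sum_{t\in\bbF_q}y(t,\alpha t+\beta).
\]
For a uniformly random seed, the values $\alpha t+\beta$ are uniform and pairwise independent. So $\nu_s(g)$ has mean $d_s$ and variance at most $1/(4q)$. By Chebyshev's inequality,
\[
\bbP_g\big[|\nu_s(g)-d_s|>\delta\big]\leq\frac1{4q\delta^2}\leq\frac1{4R^2}.
\]
A union bound over $s$ completes the proof.
\end{proof}

For $2\leq r\leq R$, let $p_r(g)$ be the smallest index $s<r$ that maximizes $\nu_s(g)$ among all $s<r$. Define $\sigma_1(g)=+$, and for $r\geq2$ define
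\[
\sigma_r(g)=
\begin{cases}
+&\text{if }d_{p_r(g)}<\theta_r,\\
-&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:signs}
Let $r\in[R]$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_r<\theta_r$, then $\sigma_r(g)=+$ for every seed $g$.
\item If $\lambda_r\geq\theta_r+10\delta$, then $\sigma_r(g)=-$ for every $5\delta$-accurate seed $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by definition for $r=1$, and because $d_{p_r(g)}\leq\lambda_r$ for $r\geq2$. In part (ii) we have $\lambda_r>0$, so $r\geq2$. Write $p=p_r(g)$ and choose $s<r$ with $d_s=\lambda_r$. Then
\[
d_p\geq\nu_p(g)-5\delta\geq\nu_s(g)-5\delta\geq\lambda_r-10\delta\geq\theta_r.\qedhere
\]
\end{proof}

We now define the word $v=v(x)$. If block $r$ is all zero, set $v_r=0$. Otherwise set $v_r=\sigma_r(g)$, where $g$ is the seed of the first $1$ in block $r$. No randomness enters this definition.

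\begin{lemma}\label{lem:word}
The word $v$ is admissible, and any one of its letters can be computed deterministically with at most $3b$ queries to $x$.
\end{lemma}

\begin{proof}
Some block is nonzero by \eqref{eq:dense}. If $r$ is the first such block, then $\lambda_r=0<\theta_r$, and so $v_r=+$ by Lemma~\ref{lem:signs}(i).

To compute $v_r$, read block $r$. If it is nonzero and $r\geq 2$, let $g$ be the seed of its first $1$. Read $\Gamma_g$ in every earlier block to find $p_r(g)$, and then read block $p_r(g)$. This takes at most $b+Rb/q+b\leq3b$ queries.
\end{proof}

\subsection{Computing a Hint}

The algorithm begins with the following three steps.

\begin{enumerate}
\item Estimate each of the $R(q^2+1)$ numbers $d_s$ and $\nu_s(g)$ from $\lceil\delta^{-2}\ln n\rceil$ independent uniform samples. Call the estimates $\wh d_s$ and $\wh\nu_s(g)$. Put $\wh\lambda_1=0$, and $\wh\lambda_r=\max_{s<r}\wh d_s$ for $2\leq r\leq R+1$.
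\item Call a seed $g$ \emph{suspicious} if $|\wh\nu_s(g)-\wh d_s|>3\delta$ for some $s$. In every block, query all positions that have a suspicious seed.
\item For each $r\in[R]$, set $h_r=\hV$ if $\wh d_r>\delta$ or if Step 2 found a $1$ in block $r$. Otherwise, set $h_r=\hM$ if $\wh\lambda_r\geq\theta_r+11\delta$, and $h_r=\hU$ if not.
\end{enumerate}

Let $\mathcal E$ be the event that every estimate in Step 1 has error at most $\delta$. By Hoeffding's inequality, each estimate fails with probability at most $2n^{-2}$. Hence $\bbP[\mathcal E]\geq1-1/n$.

\begin{lemma}\label{lem:hint}
On the event $\mathcal E$, these steps make $O(n^{0.96})$ queries and $h$ is a hint for $v$.
\end{lemma}

\begin{proof}
Step 1 makes $O(Rq^2\delta^{-2}\log n)=O(R^{23}\log n)=O(n^{0.92}\log n)$ queries. On $\mathcal E$, a suspicious seed is not $\delta$-accurate, and every other seed is $5\delta$-accurate. Each seed belongs to $Rm$ positions. By Lemma~\ref{lem:sampler}, Step 2 makes at most $q^2m/4=b/4=O(n^{0.96})$ queries. We now check Definition~\ref{def:hint}, using $|\wh\lambda_r-\lambda_r|\leq\delta$.

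Suppose $h_r=\hM$. Then $\lambda_r\geq\theta_r+10\delta$, and no $1$ in block $r$ has a suspicious seed. So if the block is nonzero, the seed of its first $1$ is $5\delta$-accurate, and $v_r=-$ by Lemma~\ref{lem:signs}(ii). This proves \ref{H1}.

Suppose $h_r=\hV$. Then either $d_r\geq\wh d_r-\delta>0$ or a $1$ was seen in block $r$. This proves \ref{H2}.

Finally suppose $h_r=\hU$. Then $\wh d_r\leq\delta$ and $\wh\lambda_r<\theta_r+11\delta$. Therefore
\[
\wh\lambda_{r+1}<\theta_r+11\delta
\qquad\text{and}\qquad
\lambda_{r+1}<\theta_r+12\delta<\theta_{r+1}.
\]
The second bound and \eqref{eq:dense} show that $r<R$. The first bound shows that $h_{r+1}\neq\hM$. The second bound and Lemma~\ref{lem:signs}(i) show that $v_{r+1}\neq-$. This proves \ref{H3}.
\end{proof}

\subsection{Selecting a Block}

We can now finish the proof using Lemma~\ref{lem:select}, which is proved in Section~\ref{sec:select}.

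\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $F(x)$ be the position of the first $1$ in block $\sel(v(x))$. This block is nonzero because its letter is $+$, and $F(x)$ depends only on $x$.

The algorithm computes $h$ as above. It then runs the algorithm of Lemma~\ref{lem:select} with fresh randomness, computing each requested letter as in Lemma~\ref{lem:word}. Finally it reads the selected block and outputs the position of its first $1$.

Condition on any outcome of Step 1 for which $\mathcal E$ holds. By Lemma~\ref{lem:hint}, $h$ is a hint for $v(x)$, so the output is $F(x)$. Since $Rb\leq n$, the expected number of queries is at most
\[
O(n^{0.96})+3b\cdot\frac{10R}{D+2}+b=O(n/\log n).
\]
We stop the algorithm if it is about to exceed ten times this bound. By Markov's inequality, it still outputs $F(x)$ with probability at least $1-1/n-1/10\geq2/3$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:search}}]
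For (i), draw $N=18n$ independent random strings for the given algorithm. For a fixed allowed input, Hoeffding's inequality shows that fewer than half of them lead to a solution with probability at most $e^{-2N/36}<2^{-n}$. So we may fix $N$ strings of which at least half succeed on every allowed input. Let $z_i=1$ if the $i$-th string succeeds. Each bit of $z$ can be computed with $a+c$ queries. Apply Theorem~\ref{thm:main} to $z$, and output the solution given by the selected string.

For (ii), a fixed assignment falsifies each random clause with probability $2^{-k}$. By a Chernoff bound, it falsifies fewer than $2^{-k-1}Cn$ clauses with probability at most $\exp(-2^{-k}Cn/8)\leq e^{-n}$. So with probability $1-o(1)$, every assignment falsifies a constant fraction of the clauses. Apply Theorem~\ref{thm:main} to the string recording which clauses are falsified; each of its bits costs $k$ queries.

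For the lower bound, Chv\'atal and Szemer\'edi \cite{CS88} proved that for fixed $k\geq3$ and $C\geq0.7\cdot2^k$, with probability $1-o(1)$ every resolution refutation of the formula has size $2^{\Omega(n)}$. A decision tree of depth $d$ for finding a falsified clause yields a refutation of size $O(2^d)$. Hence $d=\Omega(n)$.
\end{proof}

\section{Proof of Lemma \ref{lem:select}}\label{sec:select}

Let $L_j=(j+2)2^{j-1}$, so that $L_0=1$, $L_{j+1}=2L_j+2^j$ and $L_D=R$. We call $[R]$ an interval of \emph{level} $D$. Each interval $I$ of level $j+1$ is split into three consecutive parts, written $I=AJB$. Here $A$ and $B$ are intervals of level $j$ and length $L_j$, and $J$ has length $2^j$ and is not split further.

Given a word $v$, we assign a bit $E(I)$ to each interval of each level. At level $0$, put $E(\{r\})=1$ if and only if $v_r=+$. For $I=AJB$, put
\begin{align*}
E'(I)=1\quad&\iff\quad J\text{ contains a }+,\ \text{ or }\ \big(J\text{ is all zero and }E(B)=1\big),\\
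E(I)=1\quad&\iff\quad E(A)=1\ \text{ or }\ E'(I)=1.
\end{align*}
When $E(I)=1$, we define a position $\sel(I)\in I$. At level $0$ it is the only position of $I$. For $I=AJB$ it is
\[
\sel(I)=
\begin{cases}
\text{the position of the first $+$ in }J&\text{if $J$ contains a $+$},\\
\sel(B)&\text{if $J$ is all zero and $E(B)=1$},\\
\sel(A)&\text{if }E'(I)=0.
\end{cases}
\]
In the last case $E(A)=1$, so the definition makes sense. By induction, the letter at $\sel(I)$ is $+$. None of these definitions refers to a hint.

\begin{lemma}\label{lem:first}
If $I$ contains a nonzero letter and its first nonzero letter is $+$, then $E(I)=1$.
\end{lemma}

\begin{proof}
This is clear at level $0$. Let $I=AJB$. If the letter lies in $A$, then $E(A)=1$ by induction. If it lies in $J$, then $E'(I)=1$. If it lies in $B$, then $J$ is all zero and $E(B)=1$ by induction, so again $E'(I)=1$.
\end{proof}

In particular $E([R])=1$ for admissible $v$, and we define $\sel(v)=\sel([R])$.

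From now on fix a hint $h$ for $v$. Call an interval \emph{closed} if the hint at its last position is not $\hU$. The interval $[R]$ is closed by \ref{H3}. If $I=AJB$ is closed, then so is $B$. The next lemma handles every situation in which the algorithm would otherwise have to recurse on an interval that is not closed.

\begin{lemma}\label{lem:free}
Let $I=AJB$ be closed. Then $E'(I)=1$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $A$ is not closed;
\item $J$ is all zero, and some position of $J$ has a hint other than $\hM$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), let $r$ be the last position of $A$. In case (ii), let $r$ be a position of $J$ with $h_r\neq\hM$. In both cases $h_r=\hU$, using \ref{H2} in case (ii).

Let $e>r$ be the first later position with $h_e\neq\hU$. It lies in $I$ because $I$ is closed. Applying \ref{H3} at $r,\dots,e-1$ shows that none of $v_{r+1},\dots,v_e$ is $-$, and that $h_e\neq\hM$. Thus $h_e=\hV$, and $v_e\neq0$ by \ref{H2}. It follows that the first nonzero letter after position $r$ is a $+$, and that it lies in $J$ or in $B$.

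If it lies in $J$, then $E'(I)=1$. If it lies in $B$, then in both cases $J$ is all zero and this letter is the first nonzero letter of $B$. Lemma~\ref{lem:first} gives $E(B)=1$, so $E'(I)=1$.
\end{proof}

\begin{lemma}\label{lem:eval}
There is a randomized procedure which computes $E(I)$ without error for every closed interval $I$. If $I$ has level $j$, the expected number of letters it reads is at most
\[
4\cdot2^j\quad\text{if }E(I)=0,\qquad\qquad 3\cdot2^j\quad\text{if }E(I)=1.
\]
\end{lemma}

\begin{proof}
We use induction on the level. At level $0$, read the only letter. Now let $I=AJB$ be closed and of level $j+1$. We first show that $E'(I)$ can be computed at expected cost at most $4\cdot2^j$, whatever its value.

Suppose all hints in $J$ are $\hM$. Then $J$ contains no $+$, by \ref{H1}. Compute $E(B)$ recursively. If $E(B)=0$, return $0$; the expected cost is at most $4\cdot2^j$. If $E(B)=1$, read $J$ and return $1$ exactly when it is all zero; the expected cost is at most $3\cdot2^j+2^j$.

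Suppose instead that some hint in $J$ is not $\hM$. Read $J$, at cost $2^j$. If $J$ contains a $+$, return $1$. If $J$ is all zero, also return $1$, which is correct by Lemma~\ref{lem:free}(ii). In the remaining case $J$ contains a $-$ and no $+$, and we return $0$.

We turn to $E(I)$. If $A$ is not closed, return $1$ without reading anything, which is correct by Lemma~\ref{lem:free}(i). Otherwise compute $E(A)$ and $E'(I)$ in a uniformly random order, and stop as soon as one of them equals $1$. Each of these two computations has expected cost at most $4\cdot2^j$.

If $E(I)=0$, the total expected cost is at most $8\cdot2^j=4\cdot2^{j+1}$. If $E(I)=1$, fix one of the two branches whose value is $1$. The other branch is run only if it comes first, which has probability $1/2$. So the expected cost is at most $4\cdot2^j+2\cdot2^j=3\cdot2^{j+1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:select}}]
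We follow the definition of $\sel$ downward from $[R]$, keeping the invariant that the current interval $I$ is closed and has $E(I)=1$. At level $0$ we output its only position.

At an interval $I=AJB$ of level $j+1$, read $J$. If it contains a $+$, output the position of the first one. Otherwise compute $E(B)$ by Lemma~\ref{lem:eval}. If $J$ is all zero and $E(B)=1$, move to $B$, which is closed. If not, then $E'(I)=0$ and we move to $A$. In this case $E(A)=1$, and $A$ is closed by Lemma~\ref{lem:free}(i).

The output is always $\sel(v)$. The expected number of letters read is at most
\[
\sum_{j=0}^{D-1}\big(2^j+4\cdot2^j\big)<5\cdot2^D=\frac{10R}{D+2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:cert}}\label{sec:cert}

A certificate may simply exhibit hidden ones, so the second defect of Example 1 does not arise here. We can therefore keep the rule of that example and add only a test with a rising threshold. Assume $n$ is large, and put
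\[
w=\lceil n^{3/4}\rceil,\qquad
\Delta=\lceil4n^{1/4}\ln n\rceil,\qquad
K=w+\Delta\leq2n^{3/4},\qquad
\tau(y)=\lfloor wy/n\rfloor .
\]
Note that $\tau(y)+\Delta\leq K$ for all $y\in[n]$. The test for position $y$ asks that $x$ vanish on at least one set from a family $\cT_y$.

\begin{lemma}\label{lem:families}
There are families $\cT_1,\dots,\cT_n$, where $\cT_y$ consists of subsets of $[y-1]$ of size at most $2w$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $A\subseteq[y-1]$ with $|A|\leq\tau(y)$ is disjoint from some $T\in\cT_y$.
\item For every $A\subseteq[n]$ with $|A|=K$, there are at most $K$ pairs $(y,T)$ such that
\[
T\in\cT_y,\qquad |A\cap[y-1]|\geq\tau(y)+\Delta,\qquad T\cap A=\emptyset .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=n^{-1/4}$. Let $\cT_y$ consist of $N_y=\lceil2n(1-p)^{-\tau(y)}\rceil$ random sets, each of which contains each element of $[y-1]$ with probability $p$. All choices are independent. There are $\exp(O(\sqrt n))$ sets in total, and each has size more than $2w$ with probability at most $e^{-w/3}$. So the size bound holds with probability $1-o(1)$.

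Property (i) fails for given $y$ and $A$ with probability at most $\exp(-N_y(1-p)^{\tau(y)})\leq e^{-2n}$. There are at most $n2^n$ choices of $y$ and $A$.

For (ii), fix $A$. The number of pairs is at most a sum of independent indicators, one for each relevant random set, with mean
\[
\mu\leq\sum_{y}N_y(1-p)^{\tau(y)+\Delta}\leq3n^2e^{-p\Delta}\leq3n^{-2}.
\]
This sum is at least $K$ with probability at most $\mu^K$. There are at most $n^K$ choices of $A$, so (ii) fails with probability at most $(3/n)^K$. Hence all the required properties hold together with probability $1-o(1)$.
\end{proof}

Let $W_y=\{y-w,\dots,y-1\}\cap[n]$. Say that $y$ is \emph{enabled} in $x$ if $x$ vanishes on $W_y$ and on some $T\in\cT_y$. Define $G(x)$ to be the largest enabled $y$ with $x_y=1$. The first $1$ of a nonzero string is enabled by Lemma~\ref{lem:families}(i), so $G$ is well defined.

Fix $x$ with $|x|\geq K$. Let $y^*=G(x)$, let $A$ be the set of positions of the first $K$ ones of $x$, and let $c(y)=|A\cap[y-1]|$. Call $y$ \emph{exposed} if $y>y^*$ and $x$ vanishes on $W_y$. Call an exposed $y$ \emph{borderline} if $c(y)<\tau(y)+\Delta$. For borderline $y$ we have $c(y)<K$, so $A$ contains every $1$ of $x$ before $y$.

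\begin{lemma}\label{lem:borderline}
There are $O(n^{3/4}\log n)$ borderline positions.
\end{lemma}

\begin{proof}
We first claim that every borderline $y$ has $c(y)>\tau(y)$. Suppose not, and let $y'\geq y$ be the position of the next $1$. It exists because $c(y)<K\leq|x|$. Then $x$ vanishes on $W_{y'}$, and the number of ones before $y'$ is $c(y)\leq\tau(y)\leq\tau(y')$. By Lemma~\ref{lem:families}(i), $y'$ is enabled. Since $y'>y^*$, this contradicts the definition of $G$.

Thus $c(y)-\Delta<\tau(y)<c(y)$ for borderline $y$. The function $\tau$ takes each value at most $\lceil n/w\rceil$ times. So at most $\Delta\lceil n/w\rceil$ borderline positions share any one value of $c$.

If $y<y'$ are exposed and $c(y)\neq c(y')$, then $x$ has a $1$ in $\{y,\dots,y'-1\}$. This $1$ lies outside $W_{y'}$, so $y'>y+w$. Hence $c$ takes at most $n/w+1$ values on exposed positions. The number of borderline positions is therefore at most
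\[
(n/w+1)\,\Delta\,\lceil n/w\rceil=O(n^{3/4}\log n).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cert}}]
Cut $[n]$ into consecutive segments of length $w$, the last one possibly shorter. Let $Q$ consist of the following positions:
\begin{enumerate}[label=(\alph*)]
\item $y^*$, the window $W_{y^*}$, and one set $T\in\cT_{y^*}$ on which $x$ vanishes;
\item the set $A$, and the first and last $1$ of every segment that contains a $1$;
\item all borderline positions;
\item one position for each pair $(y,T)$ counted in Lemma~\ref{lem:families}(ii) with $y$ exposed, namely a $1$ of $x$ in $T$ if there is one, and $y$ itself otherwise.
\end{enumerate}
When (d) includes $y$ itself, $y$ is enabled and $y>y^*$, so $x_y=0$. By Lemmas~\ref{lem:families} and~\ref{lem:borderline}, we have $|Q|=O(n^{3/4}\log n)$.

Let $x'$ agree with $x$ on $Q$. By (a), $y^*$ is enabled in $x'$ and $x'_{y^*}=1$. It remains to show that each $y>y^*$ either has $x'_y=0$ or is not enabled in $x'$. There are three cases.

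Suppose $y$ is not exposed, so that $W_y$ contains a $1$ of $x$. The window $W_y$ is the union of a suffix of one segment and a prefix of the next, either of which may be empty. So it contains one of the ones listed in (b), and $y$ is not enabled in $x'$.

Suppose $y$ is borderline. Then $x'_y=x_y$ by (c), and we may assume this bit is $1$. As $y>y^*$ is not enabled in $x$, every $T\in\cT_y$ contains a $1$ of $x$. That $1$ comes before $y$, so it belongs to $A$. Hence $y$ is not enabled in $x'$.

Finally, suppose $y$ is exposed and not borderline. Every $T\in\cT_y$ either meets $A$ or is handled in (d). So either $x'$ has a $1$ in every $T\in\cT_y$, or $x'_y=x_y=0$.

Therefore $G(x')=y^*$, and $Q$ is a certificate for $G$ at $x$.
\end{proof}

\end{document}
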